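\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[a4paper,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ls}{L_{q,\sigma}(\Omega)}
\newcommand{\Gq}{G_q(\Omega)}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cGq}{\mathcal{G}_q(\Omega)}
\newcommand{\Dm}{\mathrm{D}_-}
\newcommand{\Dp}{\mathrm{D}_+}
\newcommand{\Dpm}{\mathrm{D}_\pm}
\newcommand{\LPS}{\Delta_{\mathrm{PS}}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
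\newtheorem{remark}[proposition]{Remark}
\newtheorem{assumption}[proposition]{Assumption}

\begin{document}

\title[Stokes subject to partial slip: a proof by reflection]
{The Stokes resolvent problem subject to partial slip on uniform
$C^{2,1}$-domains: a proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hobus and Saal proved that the Stokes resolvent problem with partial slip
on a uniform $C^{2,1}$-domain is well-posed in $L_q$ in the presence of a
generalized Helmholtz decomposition. We give a short proof in which the only
elliptic estimate taken for granted is the one for $\lambda-\Delta$ on
$\R^n$. One reflection across the curved boundary replaces the localization
procedure, and one identity for skew-symmetric matrix fields identifies the
pressure. The density hypothesis on the homogeneous Sobolev space made in the
original theorem turns out to be superfluous.
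\end{abstract}

\maketitle

\section{Introduction}

On domains with noncompact boundary, the $L_q$-theory of the Stokes equations
usually rests on a long localization procedure. The purpose of this note is to
show that for slip conditions this procedure can be avoided. We study the
resolvent problem
\begin{equation}\label{eq:S}
\left\{
\begin{array}{rll}
\lambda u-\Delta u+\nabla p & =f & \text{in }\Omega\\
\Div u & =0 & \text{in }\Omega\\
\Pi_\tau(\alpha u+\Dpm(u)\nu) & =\Pi_\tau g & \text{on }\partial\Omega\\
\nu\cdot u & =0 & \text{on }\partial\Omega
\end{array}
\right.
\end{equation}
on a uniform $C^{2,1}$-domain $\Omega\subset\R^n$ with outer unit normal $\nu$,
where $\Pi_\tau=I-\nu\nu^T$ and $\Dpm(u)=\nabla u^T\pm\nabla u$. The upper sign
gives Navier's condition. The lower sign with $\alpha=0$ and $g=0$ gives the
perfect slip condition
\begin{equation}\label{eq:PS}
\Dm(u)\nu=0,\qquad \nu\cdot u=0\qquad\text{on }\partial\Omega.
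\end{equation}

The classical way to eliminate the pressure is the Helmholtz decomposition
$L_q(\Omega)^n=\Ls\oplus\Gq$. For no-slip conditions on uniform $C^3$-domains,
Geissert, Heck, Hieber and Sawada \cite{GHHS12} showed that its validity implies
well-posedness. By an example of Maslennikova and Bogovski\u{\i} \cite{MB86},
however, it can fail for $q\neq2$, even on smooth sector-like domains. Bolkart,
Giga, Miura, Suzuki and Tsutsui \cite{BGMST17} nevertheless obtained an analytic
Stokes semigroup on such domains. Farwig, Kozono and Sohr \cite{FKS09} treat
general uniform domains by passing to $L_q\cap L_2$ and $L_q+L_2$, and Farwig
and Rosteck \cite{FR16} do the same for Navier's condition.

The result we are concerned with is due to Hobus and Saal \cite{HS20}. They stay
in $L_q$ and prove that \eqref{eq:S} is well-posed for large $\lambda$ if the
pressure gradient is sought in a suitable subspace $\cGq\subset\Gq$ for which
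\begin{equation}\label{eq:HD}
L_q(\Omega)^n=\Ls\oplus\cGq.
\end{equation}
They also show that \eqref{eq:HD} is necessary, and they describe the failure of
existence and uniqueness for perfect slip. Their proof solves the vector Laplace
problem on the half space, then on bent half spaces, and then on $\Omega$ by
means of an infinite system of localized equations. A second localization of
this kind, for the Neumann Laplacian, and a theory of weak normal traces are used
to obtain solenoidal solutions. Homogeneous perfect slip, inhomogeneous perfect
slip and partial slip are then treated one after the other.

We reprove these results in Theorems~\ref{thm:perfect}, \ref{thm:partial}
and~\ref{thm:converse}. The proof involves no half space problem, no flattening
of the equations, no partition of unity, and no trace space of fractional or
negative order.

\begin{remark}
The existence theorems in \cite{HS20} require $C_c^\infty(\overline\Omega)$ to be
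dense in $\widehat W^1_{q'}(\Omega)$, which can fail for aperture domains. Whether
one can do without this hypothesis is left open in \cite[Rem.~2.6(c)]{HS20}. It is
not needed here.
\end{remark}

The argument is organized as follows. Sections~\ref{sec:notation}
to~\ref{sec:tools} contain the notation, the statements and some elementary tools.
In Section~\ref{sec:laplace} we solve $\lambda v-\Delta v=f$ on $\R^n$ and add to
$v$ its mirror image across $\partial\Omega$. The reflection is almost isometric
near the boundary, so one Neumann series in $L_q(\Omega)$ yields the resolvent of
the Laplacian. This covers all slip conditions and the scalar Neumann condition at
once. In Section~\ref{sec:criterion} we determine exactly for which data the
solution belongs to $\Ls$. That settles perfect slip
(Section~\ref{sec:perfect}). It also turns \eqref{eq:S} into a small perturbation
of the problem of splitting a field according to \eqref{eq:HD}, from which both
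sufficiency and necessity follow (Section~\ref{sec:partial}).

Several of the ideas are taken from earlier work. The reduction of the perfect slip
problem to the Laplacian goes back at least to Miyakawa \cite{Miy80}; see also
Mitrea and Monniaux \cite{MM09} and Pr\"uss and Wilke \cite{PW18}. Proving
$\Div u=0$ by duality with the Neumann resolvent is the argument of
\cite[Sec.~7]{HS20}, and our criterion refines the pressure correction in
\cite[Sec.~8]{HS20}. It is known that the slip conditions differ by curvature terms
\cite{PW18,HS20} and that they make the pressure a term of lower order
\cite{CQ10,MR12}. Parametrices by the method of images are classical; see, e.g.,
McKean and Singer \cite{MS67}. The lifting in Lemma~\ref{lem:lift} is a global
version of the usual mollification with variable radius \cite[Ch.~2]{Nec12}. What
we add is the use of a single global reflection for the $W^2_q$-estimate on uniform
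domains, and the treatment of the Stokes problem through identity \eqref{eq:key}.

\section{Assumptions and notation}\label{sec:notation}

Throughout, $n\ge2$, $1<q<\infty$, $q'=q/(q-1)$, $0<\theta<\pi$, and
$\Sigma_\theta=\{\lambda\in\mathbb C\setminus\{0\}:|\arg\lambda|<\theta\}$.
Functions are complex-valued. The products $a\cdot b=\sum_ja^jb^j$ and
$\dual uv=\int_\Omega u\cdot v\dd x$ are bilinear. For a vector field we put
$(\nabla u)_{ij}=\partial_iu^j$, so that $\nabla u^T\nu=\partial_\nu u$. For a
matrix field we put $(\Div W)^i=\sum_j\partial_jW_{ij}$.

\begin{definition}\label{def:uniform}
A domain $\Omega\subset\R^n$ is a uniform $C^{2,1}$-domain if there are $r,M>0$
such that for every $\xi\in\partial\Omega$, in suitable Cartesian coordinates,
\[
\Omega\cap B_r(\xi)=\{x\in B_r(\xi):x_n>\omega(x')\}
\]
for some $\omega\in C^{2,1}(\R^{n-1})$ with $\|\nabla^k\omega\|_\infty\le M$,
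$k=1,2,3$.
\end{definition}

We fix such a domain. In \cite{HS20} the boundary is described by a cover with
bounded overlap that carries a partition of unity with uniformly bounded gradients.
Such a cover has a positive Lebesgue number, so those domains satisfy
Definition~\ref{def:uniform}.

We always assume $|\lambda|\ge1$ and write
\[
\mu=|\lambda|^{1/2},\qquad
\|u\|_{k,\lambda}=\sum_{j=0}^k\mu^{k-j}\|\nabla^ju\|_q\quad(k=1,2).
\]
By the product rule,
\begin{equation}\label{eq:lower}
\|au\|_{1,\lambda}\le C\|a\|_{W^1_\infty}\|u\|_{1,\lambda}
\le C\|a\|_{W^1_\infty}\,\mu^{-1}\|u\|_{2,\lambda}.
\end{equation}
The coefficient $\alpha$ in \eqref{eq:S} may be a number or any matrix field in
$W^1_\infty(\Omega)^{n\times n}$. Constants $C$ may depend on $n,q,\theta,\Omega$,
but never on $\lambda$, $\alpha$ or the data.

Let $C^\infty_{c,\sigma}(\Omega)$ be the space of divergence-free fields in
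$C_c^\infty(\Omega)^n$, and let $\Ls$ be its closure in $L_q(\Omega)^n$. Further, let
\begin{gather*}
\widehat W^1_q(\Omega)=\{p\in L_{q,\mathrm{loc}}(\Omega):\nabla p\in L_q(\Omega)^n\},\\
\Gq=\{\nabla p:p\in\widehat W^1_q(\Omega)\},\qquad U_q(\Omega)=\Ls\cap\Gq.
\end{gather*}
The following hypotheses come from \cite{HS20}. They are in force only where stated.

\begin{assumption}\label{ass:A}~
\begin{enumerate}[\upshape (i)]
\item There is a bounded projection $\mathbb Q_q$ of $L_q(\Omega)^n$ onto $U_q(\Omega)$.
\item The sum $\Ls+\Gq$ is closed in $L_q(\Omega)^n$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:B}
The sum $\Ls+\Gq$ is all of $L_q(\Omega)^n$.
\end{assumption}

Under Assumption~\ref{ass:A}(i) we regard $\mathbb Q_q$ as fixed together with
$\Omega$ and $q$, and we put $\cGq=(I-\mathbb Q_q)\Gq=\Gq\cap\ker\mathbb Q_q$. This
is a closed complement of $U_q(\Omega)$ in $\Gq$. Hence
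\begin{equation}\label{eq:sum}
\Ls+\Gq=\Ls\oplus\cGq
\end{equation}
algebraically, and \eqref{eq:HD} holds if Assumption~\ref{ass:B} is satisfied too.

\section{Main results}\label{sec:results}

By a \emph{solution} of \eqref{eq:S} we mean a pair
\[
(u,\nabla p)\in[W^2_q(\Omega)^n\cap\Ls]\times\Gq
\]
that satisfies the equations. Let $\LPS$ be the Laplacian in $L_q(\Omega)^n$ with
domain $\{u\in W^2_q(\Omega)^n:\eqref{eq:PS}\text{ holds}\}$. We begin with
perfect slip.

\begin{theorem}\label{thm:perfect}
There are $\lambda_0,C>0$, depending only on $n,q,\theta,\Omega$, such that for
$\lambda\in\Sigma_\theta$ with $|\lambda|\ge\lambda_0$ the operator $\lambda-\LPS$
is invertible, and problem \eqref{eq:S} with boundary condition \eqref{eq:PS} and
$f\in L_q(\Omega)^n$ has the following properties.
\begin{enumerate}[\upshape (i)]
\item A solution exists if and only if $f\in\Ls+\Gq$.
\item The solutions for $f=0$ are the pairs
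$((\lambda-\LPS)^{-1}\nabla\pi,-\nabla\pi)$ with $\nabla\pi\in U_q(\Omega)$.
They form a space isomorphic to $U_q(\Omega)$.
\item Under Assumption~\textup{\ref{ass:A}(i)}, a solution with $\nabla p\in\cGq$
exists if and only if $f\in\Ls+\Gq$, and it is unique.
\item Under Assumption~\textup{\ref{ass:A}(i),(ii)}, the solution in \textup{(iii)}
satisfies $\|u\|_{2,\lambda}+\|\nabla p\|_q\le C\|f\|_q$.
\end{enumerate}
\end{theorem}

The central result deals with general slip conditions and inhomogeneous data.

\begin{theorem}\label{thm:partial}
Let Assumption~\textup{\ref{ass:B}} hold and choose either sign in \eqref{eq:S}.
There are $\lambda_0=\lambda_0(n,q,\theta,\Omega,\alpha)$ and
$C=C(n,q,\theta,\Omega)$ such that the following holds for
$\lambda\in\Sigma_\theta$ with $|\lambda|\ge\lambda_0$, $f\in L_q(\Omega)^n$ and
$g\in W^1_q(\Omega)^n$.
\begin{enumerate}[\upshape (i)]
\item Problem \eqref{eq:S} has a solution with
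\begin{equation}\label{eq:est}
\|(\lambda u,\sqrt\lambda\nabla u,\nabla^2u,\nabla p)\|_q
\le C\|(f,\sqrt\lambda g,\nabla g)\|_q.
\end{equation}
\item Under Assumption~\textup{\ref{ass:A}}, there is exactly one solution with
$\nabla p\in\cGq$, and it satisfies \eqref{eq:est}.
\end{enumerate}
\end{theorem}

The proof of (ii) works for any closed subspace of $\Gq$ that complements $\Ls$ in
$L_q(\Omega)^n$. No other space of pressure gradients is possible:

\begin{theorem}\label{thm:converse}
Fix $\alpha$, a sign, and a linear subspace $\cG\subset\Gq$. Suppose that for all
large $\lambda>0$ and all $f\in L_q(\Omega)^n$, problem \eqref{eq:S} with $g=0$ has
exactly one solution with $\nabla p\in\cG$, and that $\|\nabla p\|_q\le C_0\|f\|_q$
with $C_0$ independent of $\lambda$ and $f$. Then $\cG$ is closed and
$L_q(\Omega)^n=\Ls\oplus\cG$.
\end{theorem}

\begin{remark}
\begin{enumerate}[\upshape (a)]
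\item Theorems~\ref{thm:perfect} and~\ref{thm:partial} contain
\cite[Thms.~3.1, 3.3, 3.4]{HS20}, without the density hypothesis. In that paper,
Theorem~\ref{thm:partial}(i) is obtained only for $\Dm$ and small $|\alpha|$, and
without an estimate.
\item Theorem~\ref{thm:converse} is the necessity of \eqref{eq:HD} from
\cite[Thm.~3.8]{HS20}. It implies that $U_q(\Omega)$ is complemented in $\Gq$. The
supplementary assertion made there, that $U_q(\Omega)$ is complemented in
$L_q(\Omega)^n$, plays no role in the equivalence and is not claimed here.
\item The Stokes semigroup and local mild solutions of the Navier--Stokes equations
are derived from Theorem~\ref{thm:partial}(ii) in \cite[Secs.~10, 11]{HS20} by the
usual arguments. We do not repeat these applications.
\end{enumerate}
\end{remark}

\section{Preliminary tools}\label{sec:tools}

We quote three textbook facts, valid for every $1<q<\infty$.
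\begin{enumerate}[\upshape (F1)]
\item For $\lambda\in\Sigma_\theta$ and $f\in L_q(\R^n)$ there is a unique
$v\in W^2_q(\R^n)$ with $\lambda v-\Delta v=f$, and
$\|v\|_{2,\lambda}\le C(n,q,\theta)\|f\|_q$. This follows from Mikhlin's multiplier
theorem \cite[Ch.~IV, \S3]{Ste70}.
\item The space $C_c^\infty(\overline\Omega)$ of restrictions of functions in
$C_c^\infty(\R^n)$ is dense in $W^k_q(\Omega)$ \cite[Thm.~3.18]{Ada75}.
\item The annihilator of $C^\infty_{c,\sigma}(\Omega)$ in $L_q(\Omega)^n$ is $\Gq$
\cite[Lem.~III.1.1]{Gal11}. Thus $\Gq$ is closed and, by the Hahn--Banach theorem,
\[
\Ls=\{f\in L_q(\Omega)^n:\dual f{\nabla\varphi}=0
\text{ for all }\varphi\in\widehat W^1_{q'}(\Omega)\}.
\]
\end{enumerate}

Let $d$ be the signed distance to $\partial\Omega$, negative in $\Omega$. It is
$1$-Lipschitz on $\R^n$. The next lemma is the standard tubular neighborhood theorem
(cf.\ \cite[Sec.~14.6]{GT01}). Its uniformity is checked in the Appendix.

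\begin{lemma}\label{lem:tube}
There is $\delta_0\in(0,1]$ such that $(\xi,t)\mapsto x=\xi+t\nu(\xi)$ maps
$\partial\Omega\times(-\delta_0,\delta_0)$ bijectively onto $T=\{|d|<\delta_0\}$.
Moreover, $d(x)=t$, $\nabla d(x)=\nu(\xi)$, and $\nabla d\in W^2_\infty(T)^n$.
\end{lemma}

Fix a real $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ near $0$, and put
\[
\chi_\delta=\chi(d/\delta)\quad(0<\delta\le\delta_0),\qquad
N=\chi_{\delta_0}\nabla d\in W^2_\infty(\R^n)^n.
\]
Then $|\nabla^j\chi_\delta|\le C\delta^{-j}$ for $j\le2$. On $\partial\Omega$ we
have $N=\nu$ and $\partial_\nu N=0$. (If $\Omega=\R^n$, put $N=0$. All statements
about the boundary are then void, and Theorem~\ref{thm:laplace} below is (F1).)

For $u\in C_c^\infty(\overline\Omega)$ the divergence theorem gives
$\int_{\partial\Omega}|u|^q\dd\sigma=\int_\Omega\Div(|u|^qN)\dd x
\le C\|u\|_{W^1_q}^q$. By (F2), the trace is therefore bounded from $W^1_q(\Omega)$
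to $L_q(\partial\Omega)$, and we may integrate by parts between $W^1_q(\Omega)$ and
$W^1_{q'}(\Omega)$. All boundary values below are traces in this sense.

Let $u\in W^2_q(\Omega)^n$ with $\nu\cdot u=0$ on $\partial\Omega$. As $N\cdot u$
vanishes on $\partial\Omega$, its gradient $(\nabla u)N+(\nabla N)u$ has no
tangential part there. Consequently,
\begin{equation}\label{eq:curv}
\Pi_\tau\Dpm(u)\nu=\Pi_\tau\bigl(\partial_\nu u\mp(\nabla N)u\bigr)
\quad\text{on }\partial\Omega.
\end{equation}
Also, $\Pi_\tau\Dm(u)\nu=\Dm(u)\nu$ because $\Dm(u)$ is skew-symmetric.

\begin{lemma}\label{lem:lift}
For $\mu\ge1/\delta_0$ there is a linear map
$\Lambda:W^1_q(\Omega)\to W^2_q(\Omega)$ such that
\[
\Lambda g=0\ \text{ and }\ \partial_\nu\Lambda g=g\ \text{ on }\partial\Omega,
\qquad \|\Lambda g\|_{2,\lambda}\le C\|g\|_{1,\lambda}.
\]
\end{lemma}

\begin{proof}
By (F2) it suffices to consider $g\in C_c^\infty(\overline\Omega)$. For
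$|y|\le\frac12$ the map $x\mapsto x+d(x)y$ sends $\Omega$ into itself and is
bi-Lipschitz with constants $\frac12$ and $\frac32$. Hence, by Minkowski's
inequality, for each $\psi\in C_c^\infty(B_{1/2}(0))$ the operator
\[
S_\psi g(x)=\int g(x+d(x)y)\,\psi(y)\dd y
\]
is bounded in the norms of $L_q(\Omega)$ and of $W^1_q(\Omega)$. Fix such a $\psi$
with integral $1$ and put $z=d\,S_\psi g$. Then $z=0$ and $\partial_\nu z=g$ on
$\partial\Omega$. Since $d(x)(\nabla g)(x+d(x)y)=\nabla_y[g(x+d(x)y)]$, integration
by parts in $y$ gives
\[
\partial_jz=(\partial_jd)\,S_{\psi-\Div(y\psi)}g-S_{\partial_j\psi}g.
\]
With the norms of $z$ taken over $\{-1/\mu<d<0\}$, we thus have
\[
\mu\|z\|_q+\|\nabla z\|_q\le C\|g\|_q,\qquad \|\nabla^2z\|_q\le C\|g\|_{W^1_q}.
\]
So $\Lambda g=\chi_{1/\mu}z$ has the required properties.
\end{proof}

Finally, we recall that surjectivity is stable under small perturbations.

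\begin{lemma}\label{lem:stable}
Let $J,J':X\to Y$ be bounded operators between Banach spaces. Suppose that each
$y\in Y$ has a preimage under $J$ of norm at most $c\|y\|$, and that
$\|J-J'\|\le1/(2c)$. Then each $y\in Y$ has a preimage under $J'$ of norm at most
$2c\|y\|$. If $J$ is injective, so is $J'$.
\end{lemma}

\begin{proof}
Starting from $y_0=y$, choose $x_k$ with $Jx_k=y_k$ and $\|x_k\|\le c\|y_k\|$, and
put $y_{k+1}=(J-J')x_k$. Then $\|y_k\|\le2^{-k}\|y\|$ and $J'\sum_kx_k=y$. If $J$ is
injective, then $\|x\|\le c\|Jx\|\le c\|J'x\|+\frac12\|x\|$ for all $x$.
\end{proof}

\section{The resolvent problem for the Laplacian}\label{sec:laplace}

Let either $m=n$ and $P=I-NN^T$, or $m=1$ and $P=1$. In both cases $P$ has entries
in $W^2_\infty$, and on $\partial\Omega$ we have $P=P^T=P^2$ and $\partial_\nu P=0$.

\begin{theorem}\label{thm:laplace}
Let $A\in W^1_\infty(\Omega)^{m\times m}$. There is
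$\lambda_0=\lambda_0(n,q,\theta,\Omega,A)$ such that for $\lambda\in\Sigma_\theta$
with $|\lambda|\ge\lambda_0$, $f\in L_q(\Omega)^m$ and $g\in W^1_q(\Omega)^m$, the
problem
\begin{equation}\label{eq:L}
\left\{
\begin{array}{rll}
\lambda u-\Delta u & =f & \text{in }\Omega\\
P(\partial_\nu u+Au) & =Pg & \text{on }\partial\Omega\\
(I-P)u & =0 & \text{on }\partial\Omega
\end{array}
\right.
\end{equation}
has exactly one solution $u\in W^2_q(\Omega)^m$. It satisfies
$\|u\|_{2,\lambda}\le C(\|f\|_q+\|g\|_{1,\lambda})$ with $C$ independent of $A$.
\end{theorem}

\begin{proof}
Put $\delta=\mu^{-1/2}$ and let $|\lambda|$ be so large that $\delta\le\delta_0$ and
$\delta\|A\|_{W^1_\infty}\le1$.

\emph{Step 1: Reflection.} On $T$ consider
\[
\rho(x)=x-2d(x)\nabla d(x),\qquad\text{that is,}\qquad
\rho(\xi+t\nu(\xi))=\xi-t\nu(\xi).
\]
This map is its own inverse and has bounded first and second derivatives. Hence
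composition with $\rho$ is bounded on $W^k_q(T)$ for $k\le2$. Its Jacobian matrix is
the orthogonal matrix $I-2\nabla d\,\nabla d^T$ minus $2d\,\nabla^2d$, so that
\begin{equation}\label{eq:iso}
|\delta_{jk}-\nabla\rho^j\cdot\nabla\rho^k|\le C|d|.
\end{equation}

Extend $f$ by zero and let $v\in W^2_q(\R^n)^m$ solve $\lambda v-\Delta v=f$ on
$\R^n$. On $\Omega$ define
\[
w=v+\chi_\delta\,(2P-I)\,(v\circ\rho).
\]
By (F1) and $\delta^{-1}\le\mu$ we have $\|w\|_{2,\lambda}\le C\|f\|_q$. On
$\partial\Omega$ the identities $v\circ\rho=v$ and
$\partial_\nu(v\circ\rho)=-\partial_\nu v$ hold; they are clear for smooth $v$ and
follow in general by density. Thus $w=2Pv$ and
$\partial_\nu w=2(I-P)\partial_\nu v$ there, and so
\begin{equation}\label{eq:wbc}
(I-P)w=0,\qquad P\partial_\nu w=0\qquad\text{on }\partial\Omega.
\end{equation}

The set $\rho(\Omega\cap T)$ lies outside $\Omega$, where $\lambda v=\Delta v$. On
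$\Omega\cap T$ the chain rule therefore gives
\[
(\lambda-\Delta)(v\circ\rho)
=\sum_{j,k}(\delta_{jk}-\nabla\rho^j\cdot\nabla\rho^k)\,(\partial_j\partial_kv)\circ\rho
-\sum_j(\Delta\rho^j)\,(\partial_jv)\circ\rho.
\]
By \eqref{eq:iso} and the product rule,
\[
|(\lambda-\Delta)w-f|
\le C\bigl(\delta|\nabla^2v|+\delta^{-1}|\nabla v|+\delta^{-2}|v|\bigr)\circ\rho
\quad\text{on }\Omega\cap T,
\]
and the left-hand side vanishes on $\Omega\setminus T$. Using (F1) and
$\mu^{-1}=\delta^2$, we obtain
\begin{equation}\label{eq:err}
\|(\lambda-\Delta)w-f\|_q
\le C(\delta+\delta^{-1}\mu^{-1}+\delta^{-2}\mu^{-2})\|f\|_q\le C\delta\|f\|_q.
\end{equation}

\emph{Step 2: Existence and estimate.} Apply Lemma~\ref{lem:lift} componentwise and
put $Rf=w-\Lambda(PAw)$, which is linear in $f$. By \eqref{eq:wbc}, $Rf$ satisfies
the boundary conditions in \eqref{eq:L} with $g=0$. By \eqref{eq:lower},
\[
\|\Lambda(PAw)\|_{2,\lambda}
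\le C\|A\|_{W^1_\infty}\,\mu^{-1}\|w\|_{2,\lambda}\le C\delta\|f\|_q.
\]
Together with \eqref{eq:err} this shows that $\|Rf\|_{2,\lambda}\le C\|f\|_q$ and
$(\lambda-\Delta)R=I-E$, where $E$ has norm at most $C\delta$ on $L_q(\Omega)^m$.
For large $|\lambda|$ this norm is at most $\frac12$. Then
\[
u=\Lambda(Pg)+R(I-E)^{-1}\bigl(f-(\lambda-\Delta)\Lambda(Pg)\bigr)
\]
solves \eqref{eq:L} and obeys the asserted estimate.

\emph{Step 3: Uniqueness.} Let $u$ solve \eqref{eq:L} with $f=g=0$, and let
$\psi\in L_{q'}(\Omega)^m$. For large $|\lambda|$, Step~2 provides a solution
$z\in W^2_{q'}(\Omega)^m$ of \eqref{eq:L} with $(A^T,\psi,0)$ in place of $(A,f,g)$.
Since $u=Pu$ and $z=Pz$ on $\partial\Omega$, Green's formula yields
\[
\dual u\psi
=\int_{\partial\Omega}(P\partial_\nu u\cdot z-u\cdot P\partial_\nu z)\dd\sigma
=\int_{\partial\Omega}(-Au\cdot z+u\cdot A^Tz)\dd\sigma=0.
\]
Hence $u=0$.
\end{proof}

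\section{A criterion for membership in
\texorpdfstring{$L_{q,\sigma}$}{the solenoidal space}}\label{sec:criterion}

For $n=3$ the next lemma is a form of the familiar fact that the curl of a field
with vanishing tangential trace is solenoidal. In its proof we cut off the potential
rather than approximate the test function. This is why no density hypothesis on
$\widehat W^1_{q'}(\Omega)$ is needed.

\begin{lemma}\label{lem:skew}
If $W\in W^1_q(\Omega)^{n\times n}$ is skew-symmetric and $W\nu=0$ on
$\partial\Omega$, then $\Div W\in\Ls$.
\end{lemma}

\begin{proof}
The fields $\chi(|x|/k)W$ satisfy the same hypotheses and converge to $W$ in $W^1_q$
as $k\to\infty$. Since $\Ls$ is closed, we may assume that $W$ has bounded support.
For $\varphi\in C_c^\infty(\overline\Omega)$,
\[
\dual{\Div W}{\nabla\varphi}
=\int_{\partial\Omega}W\nu\cdot\nabla\varphi\dd\sigma
-\int_\Omega\sum_{i,j}W_{ij}\,\partial_i\partial_j\varphi\dd x=0.
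\]
By (F2) the left-hand side vanishes for all $\varphi\in W^1_{q'}(\Omega)$. It then
vanishes for all bounded $\varphi\in\widehat W^1_{q'}(\Omega)$, since these agree
near the support of $W$ with functions in $W^1_{q'}(\Omega)$. Truncating real and
imaginary parts and using dominated convergence for the gradients, we reach all
$\varphi\in\widehat W^1_{q'}(\Omega)$. Now (F3) applies.
\end{proof}

For $h\in W^1_q(\Omega)^n$ define
\[
Kh=\Div(hN^T-Nh^T),\qquad\text{so that}\qquad\|Kh\|_q\le C\|h\|_{1,\lambda}.
\]

\begin{proposition}\label{prop:criterion}
There is $\lambda_0=\lambda_0(n,q,\theta,\Omega)$ with the following property. Let
$\lambda\in\Sigma_\theta$, $|\lambda|\ge\lambda_0$, and let $u\in W^2_q(\Omega)^n$
and $h\in W^1_q(\Omega)^n$ satisfy $\nu\cdot u=0$ and $\Dm(u)\nu=\Pi_\tau h$ on
$\partial\Omega$. Then
\[
u\in\Ls\quad\Longleftrightarrow\quad\lambda u-\Delta u+Kh\in\Ls.
\]
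\end{proposition}

\begin{proof}
The field $W=\Dm(u)-(hN^T-Nh^T)$ is skew-symmetric, and
$W\nu=\Dm(u)\nu-\Pi_\tau h=0$ on $\partial\Omega$. Since
$\Div\Dm(u)=\Delta u-\nabla\Div u$, Lemma~\ref{lem:skew} gives
\begin{equation}\label{eq:key}
(\lambda u-\nabla\Div u)-(\lambda u-\Delta u+Kh)=\Div W\in\Ls.
\end{equation}
If $u\in\Ls$, then $\Div u=0$, and \eqref{eq:key} shows that
$\lambda u-\Delta u+Kh\in\Ls$.

Conversely, if $\lambda u-\Delta u+Kh\in\Ls$, then $\lambda u-\nabla\Div u\in\Ls$ by
\eqref{eq:key}. For $\varphi\in W^2_{q'}(\Omega)$ with $\partial_\nu\varphi=0$ on
$\partial\Omega$, (F3) and integration by parts give
\[
0=\dual{\lambda u-\nabla\Div u}{\nabla\varphi}
=-\dual{\Div u}{\lambda\varphi-\Delta\varphi}.
\]
By Theorem~\ref{thm:laplace} with $m=1$, $A=0$ and exponent $q'$, the functions
$\lambda\varphi-\Delta\varphi$ fill out $L_{q'}(\Omega)$ when $|\lambda|$ is large.
Thus $\Div u=0$, and therefore $\lambda u=\lambda u-\nabla\Div u\in\Ls$.
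\end{proof}

\section{Perfect slip: Proof of Theorem~\ref{thm:perfect}}\label{sec:perfect}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:perfect}}]
By \eqref{eq:curv}, condition \eqref{eq:PS} is the boundary condition in
\eqref{eq:L} for $m=n$, $A=\nabla N$ and $g=0$. So, for large $|\lambda|$,
Theorem~\ref{thm:laplace} shows that $\lambda-\LPS$ is invertible with
$\|(\lambda-\LPS)^{-1}f_0\|_{2,\lambda}\le C\|f_0\|_q$. Let $\nabla p\in\Gq$. By
Proposition~\ref{prop:criterion} with $h=0$, the pair $(u,\nabla p)$ is a solution
if and only if
\[
f_0:=f-\nabla p\in\Ls\qquad\text{and}\qquad u=(\lambda-\LPS)^{-1}f_0.
\]
Solutions thus correspond bijectively to splittings $f=f_0+\nabla p$ with
$f_0\in\Ls$ and $\nabla p\in\Gq$. This proves (i) and (ii), and with \eqref{eq:sum}
also (iii). If the sum \eqref{eq:sum} is closed, the open mapping theorem gives
$\|f_0\|_q+\|\nabla p\|_q\le C\|f\|_q$ for the splitting with $\nabla p\in\cGq$.
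This proves (iv).
\end{proof}

\section{Partial slip: Proof of Theorems~\ref{thm:partial}
and~\ref{thm:converse}}\label{sec:partial}

Put $A=\alpha\mp\nabla N$ and $B=A-\nabla N$, where a number $\alpha$ stands for
$\alpha I$. If $\nu\cdot u=0$ on $\partial\Omega$, then \eqref{eq:curv} gives
\begin{equation}\label{eq:bc}
\Pi_\tau(\alpha u+\Dpm(u)\nu)=\Pi_\tau(\partial_\nu u+Au)=\Dm(u)\nu+\Pi_\tau Bu
\quad\text{on }\partial\Omega.
\end{equation}
Let $\lambda\in\Sigma_\theta$ be so large that Theorem~\ref{thm:laplace} and
Proposition~\ref{prop:criterion} apply and $\|B\|_{W^1_\infty}\le\mu^{1/2}$. Write
$H_\lambda(f,g)$ for the solution of \eqref{eq:L} with $m=n$ and this $A$, and put
$E_\lambda(f,g)=K(BH_\lambda(f,g))$. By \eqref{eq:lower},
\begin{equation}\label{eq:small}
\|E_\lambda(f,g)\|_q\le C\mu^{-1/2}(\|f\|_q+\|g\|_{1,\lambda}).
\end{equation}

Let $\nabla p\in\Gq$. By \eqref{eq:bc}, the pair $(u,\nabla p)$ solves \eqref{eq:S}
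if and only if $u=H_\lambda(f-\nabla p,g)$ and this field lies in $\Ls$. By
Proposition~\ref{prop:criterion} with $h=g-Bu$, the latter means that
$f-\nabla p+K(g-Bu)$ equals some $s\in\Ls$. By linearity of $E_\lambda$, this reads
\begin{equation}\label{eq:reduced}
J_\lambda(s,\nabla p):=s+\nabla p-E_\lambda(\nabla p,0)=f+Kg-E_\lambda(f,g).
\end{equation}
So, for any subspace $\cG\subset\Gq$, the solutions of \eqref{eq:S} with
$\nabla p\in\cG$ correspond bijectively to the solutions
$(s,\nabla p)\in\Ls\times\cG$ of \eqref{eq:reduced}. We compare $J_\lambda$ with the
addition map
\[
J:\Ls\times\cG\to L_q(\Omega)^n,\qquad J(s,\nabla p)=s+\nabla p.
\]
By \eqref{eq:small}, $\|J_\lambda-J\|\le C\mu^{-1/2}$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:partial}}]
Take $\cG=\Gq$ in case (i) and $\cG=\cGq$ in case (ii). Then $\cG$ is closed and $J$
is surjective; in case (ii) it is bijective. By the open mapping theorem and
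Lemma~\ref{lem:stable}, for large $|\lambda|$ equation \eqref{eq:reduced} has a
solution, unique in case (ii), with
\[
\|\nabla p\|_q\le C\|f+Kg-E_\lambda(f,g)\|_q\le C(\|f\|_q+\|g\|_{1,\lambda}).
\]
The estimate of Theorem~\ref{thm:laplace} for $u=H_\lambda(f-\nabla p,g)$ now gives
\eqref{eq:est}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:converse}}]
For fixed large $\lambda$, the map $f\mapsto\nabla p\in\cG$ is linear and bounded.
It is the identity on $\cG$, because $(0,f)$ is a solution when $f\in\cG$. Hence
$\cG$ is the range of a bounded projection, and so it is closed.

By \eqref{eq:small}, for large $\lambda$ the map $f\mapsto f-E_\lambda(f,0)$ has an
inverse of norm at most $2$ on $L_q(\Omega)^n$. The hypothesis and
\eqref{eq:reduced} therefore show that $J_\lambda$ is bijective, and that
$J_\lambda(s,\nabla p)=y$ implies $\|\nabla p\|_q\le2C_0\|y\|_q$ and
$\|s\|_q\le\|y\|_q+2\|\nabla p\|_q$. Thus $\|J_\lambda^{-1}\|$ stays bounded as
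$\lambda\to\infty$. Lemma~\ref{lem:stable}, now with $J$ as the perturbation of
$J_\lambda$, shows that $J$ is bijective.
\end{proof}

\section{Appendix: The signed distance function}

\begin{proof}[Proof of Lemma~\textup{\ref{lem:tube}}]
Let $r_0=\min\{r/2,1/M,1\}$ and $\xi\in\partial\Omega$. In the coordinates of
Definition~\ref{def:uniform}, Taylor's formula for $\omega(x')-x_n$ at $\xi$ shows
that the open balls of radius $r_0$ about $\xi-r_0\nu(\xi)$ and $\xi+r_0\nu(\xi)$
lie in $\Omega$ and in $\R^n\setminus\overline\Omega$, respectively. Hence, for
$|t|<r_0$, the only boundary point nearest to $x=\xi+t\nu(\xi)$ is $\xi$, and
$d(x)=t$. Conversely, every $x$ lies on the normal through a nearest boundary point.
This proves bijectivity for any $\delta_0\le r_0$.

In the same coordinates the map is
\[
\Phi(y,t)=(y,\omega(y))+t\,\frac{(\nabla\omega(y),-1)}{\sqrt{1+|\nabla\omega(y)|^2}}.
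\]
It is of class $C^{1,1}$, and for $|t|\le1$ its first and second derivatives are
bounded in terms of $n$ and $M$. Since $|\det\nabla\Phi(y,0)|\ge1$, there is
$\delta_0=\delta_0(n,r,M)\le r_0$ with $|\det\nabla\Phi|\ge\frac12$ for
$|t|<\delta_0$. By the inverse function theorem, $t$, $\xi$ and $\nu(\xi)$ are
locally $C^{1,1}$ functions of $x\in T$ with uniformly bounded first and second
derivatives. Finally, $d$ is $1$-Lipschitz and has derivative $1$ at $x$ in the
direction $\nu(\xi)$. This forces $\nabla d(x)=\nu(\xi)$.
\end{proof}

\end{document}
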